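\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\lrw}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Poisson structures with isolated zeros]{Poisson structures with isolated zeros and a conjecture of Beauville}
\author{Claude}
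\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simply connected compact complex threefold with a holomorphic Poisson structure that vanishes at exactly $216$ points. This disproves a conjecture of Beauville on the rank strata of compact Poisson manifolds, and it yields counterexamples for every rank in the smallest possible dimension. The threefold is not K\"ahler. It is a Lefschetz fibration of K3 surfaces with trivial Hodge bundle, obtained by smoothing a chain formed by two pencils of quartic surfaces and a twistor family. For every positive rank we also give an elementary counterexample on a projective space.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}\label{sec-intro}

\subsection{Introduction}\label{subsec-intro}
The subject of this paper is the size of the loci on which a holomorphic Poisson structure on a compact complex manifold drops rank. We show that these loci can be as small as the symplectic foliation allows, and in particular that the zero set can be finite and non-empty.

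\begin{definition}\label{de-loci}
For a holomorphic Poisson manifold $(X,\pi)$ and an even integer $s\geq 0$, the {\it rank stratum} $R_s(\pi)$ and the {\it degeneracy locus} $D_s(\pi)$ are
\[
R_s(\pi)=\{x\in X: \rk \pi(x)=s\},\qquad D_s(\pi)=\{x\in X: \rk\pi(x)\leq s\}.
\]
Thus $R_0(\pi)=D_0(\pi)$ is the zero set of $\pi$.
\end{definition}

Since $R_s(\pi)$ is a union of symplectic leaves of dimension $s$, its components have dimension at least $s$. A. Bondal \cite{Bondal} conjectured that if $X$ is Fano and $s<\dim X$, then $D_s(\pi)$ has a component of dimension greater than $s$. This was proved in dimension three by A. Polishchuk \cite{Pol}, in dimension four by M. Gualtieri and B. Pym \cite{GP}, and recently in dimension five by S. Druel, J. V. Pereira, B. Pym and F. Touzet \cite{DPPT}; see also \cite{Aza}. In the section on compact Poisson manifolds of his problem list, A. Beauville proposed removing the Fano hypothesis, as follows. (We add the restriction $s<\dim X$, which is needed to exclude symplectic manifolds.)

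\begin{conjecture}[{\cite[Conjecture 5]{Bea}}]\label{conj-B}
Let $(X,\pi)$ be a compact Poisson manifold and let $s<\dim X$ be even. If $R_s(\pi)$ is non-empty, then it has a component of dimension greater than $s$.
\end{conjecture}

We call the same statement with $D_s(\pi)$ in place of $R_s(\pi)$ the {\it cumulative form} of the conjecture. For $s=0$ the two forms agree, and they assert that a Poisson structure with a zero vanishes along a curve. Part of the evidence given in \cite{Bea} is that this holds for all projective threefolds, by the classification of Druel \cite{Druel}.

\subsection{The counterexamples}\label{subsec-intro-main}
Our main result disproves both forms of the conjecture, for every $s$.

\begin{theorem}\label{th-A}
1) There is a simply connected compact complex threefold $X$ with a holomorphic Poisson structure $\pi$ whose zero set consists of exactly $216$ points. At each of them, $\pi$ is transverse to the zero section of $\wedge^2T_X$.

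2) For every even $s\geq 0$, there is a simply connected compact Poisson manifold of dimension $s+3$ for which $R_s=D_s$ is a disjoint union of $216$ compact symplectic leaves of dimension $s$.
\end{theorem}

The threefold $X$ is not K\"ahler (Proposition \ref{pr-nonkahler}). For $s>0$, however, Conjecture \ref{conj-B} also fails for projective manifolds, for a much more elementary reason.

\begin{theorem}\label{th-B}
For every even $s\geq 2$, there is a Poisson structure $\pi$ on $\PP^{s+3}$ such that $R_s(\pi)$ is a single symplectic leaf.
\end{theorem}

The dimension $s+3$ is optimal in both theorems (Remark \ref{re-optimal}). In Theorem \ref{th-B} the locus $D_s(\pi)$ contains a hyperplane, so neither theorem contradicts Bondal's conjecture. We do not decide the cumulative form of Conjecture \ref{conj-B} for K\"ahler manifolds.

\subsection{Poisson structures defined by families of K3 surfaces}\label{subsec-intro-K3}
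If $f:X\to B$ is a Lefschetz fibration of K3 surfaces over a curve, a trivialization of its Hodge bundle $\lambda_f=f_*\omega_{X/B}$ determines a Poisson structure on $X$ whose zeros are the critical points of $f$ (\S\ref{sec-Poisson}). Theorem \ref{th-A} is therefore a consequence of the following statement.

\begin{theorem}\label{th-C}
There is a Lefschetz fibration of K3 surfaces $f:X\to\PP^1$ which has $216$ critical points and satisfies $\lambda_f\cong\cO_{\PP^1}$.
\end{theorem}

A Lefschetz pencil of quartic surfaces has $108$ critical points and a Hodge bundle of degree $1$. The twistor family of a K3 surface has no critical points and a Hodge bundle of degree $-2$. We attach a pencil to each of two antipodal fibers of a twistor family, which gives a family over a chain of three rational curves with Hodge bundle of total degree $1-2+1=0$. We then show that this family deforms to one over a smooth rational curve.

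In effect, we smooth a tree of rational curves in the moduli stack of K3 surfaces. This technique is due to J. Koll\'ar, Y. Miyaoka and S. Mori \cite{KMM} when the target is a projective manifold, and we give in \S\ref{sec-smoothing} a version of it for families of possibly non-algebraic nodal K3 surfaces. Smoothings of normal crossing spaces have been used before to produce non-K\"ahler threefolds, for instance by S. Donaldson and R. Friedman \cite{DF} for twistor spaces, and by K. Hashimoto and T. Sano \cite{HS} for Calabi--Yau threefolds glued along K3 surfaces.

The facts on K3 surfaces that we need are collected in \S\ref{sec-review}. The two building blocks are studied in \S\ref{sec-blocks}, and the three theorems are proved in \S\ref{sec-examples}.

\subsection{Notation}\label{subsec-notation}
All spaces are complex analytic, and all maps and tensor fields are holomorphic. For $f:X\to B$, we write $\Omega_f$ for the sheaf of relative differentials and $\omega_f$ for the relative dualizing sheaf. If $f$ is proper, $\sExt^i_f(\,\cdot\,,\cO_X)$ denotes the $i$'th cohomology sheaf of $Rf_*R\mathcal{H}om(\,\cdot\,,\cO_X)$. The letter $\Delta$ denotes a disc centered at $0\in\CC$, with coordinate $t$, and $\Delta_n\subset\Delta$ is the subspace defined by $t^{n+1}$. The topological Euler characteristic is denoted by $e$.

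\section{Review on families of nodal K3 surfaces}\label{sec-review}
This section contains only standard material. It serves to introduce the two vector bundles on the base of a family that control our construction. We refer to \cite{Huy} for K3 surfaces and to \cite{Pal} for the deformation theory of complex spaces.

\subsection{The Hodge bundle}\label{subsec-hodge}

\begin{definition}\label{de-family}
A {\it nodal K3 surface} is a compact connected complex surface $S$ with at most ordinary double points such that $\omega_S\cong\cO_S$ and $H^1(S,\cO_S)=0$. A {\it K3 family} is a proper flat map $f:X\to B$ whose fibers are nodal K3 surfaces. Its {\it Hodge bundle} is $\lambda_f=f_*\omega_f$.
\end{definition}

Smooth K3 surfaces are included in the definition, and no projectivity is assumed.

\begin{lemma}\label{le-hodge}
1) For a K3 family $f:X\to B$, the sheaf $\lambda_f$ is a line bundle whose formation commutes with base change, and
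\[
f^*\lambda_f\cong\omega_f,\qquad R^2f_*\cO_X\cong\lambda_f^{-1}.
\]

2) For any proper flat map, the points of the base whose fiber is a nodal K3 surface form an open set.
\end{lemma}

\begin{proof}
On each fiber $S$ one has $h^0(\omega_S)=1$ and $h^1(\omega_S)=0$, and $\omega_S$ is generated by its sections. Part 1) thus follows from cohomology and base change and from relative duality.

For 2), let $S$ be a fiber which is a nodal K3 surface. Nearby fibers have at most ordinary double points, and they satisfy $h^0(\cO)=1$ and $h^1(\cO)=0$ by semicontinuity. As $H^1(S,\omega_S)=0$, a nowhere vanishing section of $\omega_S$ extends to a section of $\omega_f$ near $S$, and the extension has no zero on nearby fibers.
\end{proof}

\subsection{The deformation bundle}\label{subsec-theta}
The fibers of a K3 family $f:X\to B$ are reduced local complete intersections. Hence $\Omega_f$ is flat over $B$, and locally it has a free resolution of length one, given by the conormal sequence. Set
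\[
\Theta_f=\sExt^1_f(\Omega_f,\cO_X).
\]

\begin{lemma}\label{le-theta}
1) If $S$ is a nodal K3 surface, then $\Ext^i(\Omega_S,\cO_S)=0$ for $i\neq 1$. In particular, the Kuranishi space of $S$ is smooth.

2) For a K3 family $f:X\to B$, one has $\sExt^i_f(\Omega_f,\cO_X)=0$ for $i\neq1$, and $\Theta_f$ is a vector bundle whose formation commutes with base change.
\end{lemma}

\begin{proof}
The minimal resolution $\widetilde S$ of $S$ is a K3 surface. Since $S$ has quotient singularities, every $1$-form on its smooth locus $S^\circ$ extends to $\widetilde S$, and so it vanishes. As $T_{S^\circ}\cong\Omega_{S^\circ}$, it follows that $\Hom(\Omega_S,\cO_S)=0$. The sheaf $\Omega_S$ is torsion free because $S$ is a normal local complete intersection, so $H^0(S,\Omega_S)=0$ as well. By Serre duality, $\Ext^i(\Omega_S,\cO_S)\cong H^{2-i}(S,\Omega_S)^*$ vanishes for $i\geq2$. The obstructions to deforming $S$ lie in $\Ext^2(\Omega_S,\cO_S)$, and 1) follows.

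Part 2) follows from 1) and the base change theorem for relative Ext sheaves \cite{BPS}.
\end{proof}

When $f$ is a submersion, $\Theta_f=R^1f_*T_f$, where $T_f$ is the relative tangent bundle.

\subsection{Lefschetz families}\label{subsec-lefschetz}

\begin{definition}\label{de-lefschetz}
Let $B$ be a compact connected curve with at most nodes. A K3 family $f:X\to B$ is a {\it Lefschetz family} if the fibers over the nodes of $B$ are smooth, and $X$ is smooth over the smooth locus of $B$. The singular points of the fibers are called the {\it critical points} of $f$.
\end{definition}

At a critical point, $f$ is a function on a smooth threefold whose level set has an ordinary double point. The critical points are thus non-degenerate, and they are finite in number. For smooth $B$, this is what was called a Lefschetz fibration of K3 surfaces in \S\ref{subsec-intro-K3}.

\section{Smoothings of K3 families over nodal curves}\label{sec-smoothing}
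Throughout \S\ref{sec-smoothing}, let $C_0$ be a compact connected curve with at most nodes, and let $\cC\to\Delta$ be a proper flat map with central fiber $C_0$ and all other fibers smooth. We fix a K3 family $f_0:X_0\to C_0$ such that
\begin{equation}\label{eq-H1}
H^1(C_0,\Theta_{f_0})=0,
\end{equation}
and we show that $f_0$ follows the smoothing of $C_0$.

\subsection{Infinitesimal extensions}\label{subsec-infinitesimal}
For $n\geq0$, let $C_n=\cC\times_\Delta\Delta_n$.

\begin{lemma}\label{le-infinitesimal}
For every $n\geq 0$, the family $f_0$ extends to a K3 family $f_n:X_n\to C_n$.
\end{lemma}

\begin{proof}
Assume that $f_n$ has been constructed. The ideal $I$ of $C_n$ in $C_{n+1}$ has square zero, and $I\cong\cO_{C_0}$ because $\cC$ is flat over $\Delta$.

We first note that $f_n$ extends locally on the base. Near a point $b\in C_0$, the family $f_n$ is pulled back from the Kuranishi family of its fiber over $b$, by a map from $C_n$ to the Kuranishi space. This space is smooth by Lemma \ref{le-theta}, so the map extends to $C_{n+1}$ near $b$.

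Let now $U\subset C_0$ be an open set over which $f_n$ has a flat extension to $C_{n+1}$. As $f_n$ is a flat family of reduced local complete intersections, its cotangent complex is $\Omega_{f_n}$. Hence, over $U$, the automorphisms of an extension form the group $\Hom(\Omega_{f_n},f_n^*I)$, and the isomorphism classes of extensions form a torsor under $\Ext^1(\Omega_{f_n},f_n^*I)$; see \cite[III.2.1]{Ill} and \cite{Pal}. Since $\Omega_{f_n}$ is flat over $C_n$ and $f_n^*I\cong\cO_{X_0}$, these groups are $\Ext^i_{f_0^{-1}(U)}(\Omega_{f_0},\cO_{X_0})$ for $i=0,1$. By Lemma \ref{le-theta}, they are equal to $0$ and $H^0(U,\Theta_{f_0})$ respectively.

Extensions therefore have no non-trivial automorphisms, so they glue, and their isomorphism classes form a sheaf on $C_0$ which is a torsor under $\Theta_{f_0}$. By \eqref{eq-H1}, this torsor has a global section, which is the required $f_{n+1}$.
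\end{proof}

\subsection{Convergent extensions}\label{subsec-convergent}
We use two existence theorems. The first, due to A. Douady \cite{Dou} and H. Grauert \cite{Gra}, says that every compact complex space has a Kuranishi family, from which each of its deformations over a germ of a complex space is induced. The second, due to G. Pourcin \cite{Pou}, says that if $\cY\to T$ is proper and flat and $\cY'\to T$ is separated, then the functor sending a space $T'$ over $T$ to the set of $T'$-morphisms $\cY_{T'}\to\cY'_{T'}$ is represented by a complex space over $T$.

\begin{proposition}\label{pr-smoothing}
There exist a disc $\Delta'$, a map $\Delta'\to\Delta$ vanishing at $0$ and nowhere else, and a K3 family
\[
F:\cX\lrw\cC':=\cC\times_\Delta\Delta'
\]
whose restriction to the central fiber $C_0\subset\cC'$ is $f_0$.
\end{proposition}

\begin{proof}
Let $\cY\to K$ be the Kuranishi family of the compact complex space $X_0$. Let $H\to K\times\Delta$ be the space representing morphisms from $\cY\times\Delta$ to $K\times\cC$ over $K\times\Delta$. The map $f_0$ is a point $o$ of $H$, and we regard $t$ as a function on $H$.

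For each $n$, the space $X_n$ of Lemma \ref{le-infinitesimal} is flat over $\Delta_n$, so it is induced from $\cY$ by a map $\Delta_n\to K$. Together with $f_n$, this defines a map $\Delta_n\to H$ which sends the closed point to $o$ and pulls $t$ back to $t$. Hence $t^n\neq0$ in $\cO_{H,o}$ for all $n$. By R\"uckert's Nullstellensatz, $t$ does not vanish identically on the germ $(H,o)$. This germ thus contains an irreducible curve germ on which $t$ is not identically zero. Normalizing it, we obtain a map $(\Delta',0)\to(H,o)$ along which $t$ vanishes only at $0$.

By the definition of $H$, we get a proper flat space $\cX\to\Delta'$ and a $\Delta'$-morphism $F:\cX\to\cC'$ that restricts to $f_0$ over $0$. The map $F$ is proper. Since $\cX$ and $\cC'$ are flat over $\Delta'$ and $f_0$ is flat, the fiberwise criterion shows that $F$ is flat along $X_0$. By openness of flatness and Lemma \ref{le-hodge}, $F$ is a K3 family over a neighborhood of $C_0$ in $\cC'$. As $\cC'\to\Delta'$ is proper, it remains only to shrink $\Delta'$.
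\end{proof}

For $\tau\in\Delta'\setminus\{0\}$, denote by $f^\tau:X^\tau\to C^\tau$ the fiber of $F$ over $\tau$. Its base is a smooth fiber of $\cC\to\Delta$.

\begin{corollary}\label{co-smoothing}
Assume that $f_0$ is a Lefschetz family with $N$ critical points. Then, for all small $\tau\neq0$, the family $f^\tau$ is a Lefschetz family with $N$ critical points, and $\deg\lambda_{f^\tau}$ is the sum of the degrees of $\lambda_{f_0}$ on the components of $C_0$.
\end{corollary}

\begin{proof}
Let $\Sigma\subset\cX$ be the closed set of singular points of the fibers of $F$. Outside $\Sigma$ the map $F$ is smooth, so $X^\tau\setminus\Sigma$ is a manifold on which $f^\tau$ is a submersion.

Let $x$ be one of the $N$ points of $\Sigma\cap X_0$. Then $X_0$ is smooth at $x$ and $C_0$ is smooth at $f_0(x)$. By flatness, $\cX$ and $\cC'$ are smooth over $\Delta'$ at these points. In local coordinates, $F$ thus has the form $(z,\tau)\mapsto(\varphi(z,\tau),\tau)$, where $z\in\CC^3$ and $\varphi(\,\cdot\,,0)$ has a non-degenerate critical point at $x$. By the implicit function theorem, in a fixed small neighborhood of $x$ the function $\varphi(\,\cdot\,,\tau)$ has exactly one critical point for small $\tau$, and this point is non-degenerate. Since $\Sigma\to\Delta'$ is proper, $\Sigma\cap X^\tau$ lies in these $N$ neighborhoods for small $\tau$. This proves the first assertion.

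The second holds because $\lambda_F$ is a line bundle on $\cC'$ restricting to $\lambda_{f_0}$ and to $\lambda_{f^\tau}$, and the degree of a line bundle is constant in a proper flat family of curves.
\end{proof}

\section{Poisson structures associated to Lefschetz families}\label{sec-Poisson}
In \S\ref{sec-Poisson}, $f:X\to B$ is a Lefschetz family over a smooth curve, so that $X$ is a compact complex threefold.

\subsection{The construction}\label{subsec-construction}
By Lemma \ref{le-hodge}, one has $f^*\lambda_f^{-1}\cong\omega_f^{-1}=\wedge^3T_X\otimes f^*\Omega_B$. Composing with $df:f^*\Omega_B\to\Omega_X$ and contracting gives a bundle map
\[
\iota:\; f^*\lambda_f^{-1}\lrw\wedge^2T_X.
\]
For $\epsilon\in H^0(B,\lambda_f^{-1})$, set $\pi_\epsilon=\iota(f^*\epsilon)$.

\begin{proposition}\label{pr-Poisson}
The bivector field $\pi_\epsilon$ is Poisson. If $\epsilon$ is nowhere zero, then the zeros of $\pi_\epsilon$ are exactly the critical points of $f$, and $\pi_\epsilon$ is transverse to the zero section at each of them.
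\end{proposition}

\begin{proof}
Choose local coordinates $(x,y,z)$ on $X$, and use a local coordinate on $B$ to regard $f$ as a function. Then
\begin{equation}\label{eq-Jacobian}
\pi_\epsilon=u\left(f_x\,\partial_y\wedge\partial_z+f_y\,\partial_z\wedge\partial_x+f_z\,\partial_x\wedge\partial_y\right),
\end{equation}
where the function $u$ vanishes exactly where $f^*\epsilon$ does. Away from the critical points, $\pi_\epsilon$ is tangent to the fibers of $f$, and hence so is $[\pi_\epsilon,\pi_\epsilon]$. As the fibers are surfaces, this trivector field vanishes on a dense open set, and so everywhere.

If $\epsilon$ is nowhere zero, then $u$ is a unit, and \eqref{eq-Jacobian} vanishes exactly where $df$ does. The derivative of $\pi_\epsilon$ at such a point is $u$ times the Hessian of $f$, which is invertible.
\end{proof}

\subsection{The total space}\label{subsec-total}

\begin{lemma}\label{le-pi1}
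If $B=\PP^1$, then $X$ is simply connected.
\end{lemma}

\begin{proof}
Let $S$ be a smooth fiber. Then $X\setminus S$ is a Lefschetz fibration over $\CC$, so it has the homotopy type of a K3 surface with one $3$-cell attached for each critical point \cite[Ch.~2]{Voi}. It is therefore simply connected. The map $\pi_1(X\setminus S)\to\pi_1(X)$ is surjective because $S$ has real codimension two.
\end{proof}

The next statement explains why a non-algebraic building block has to enter the construction.

\begin{proposition}\label{pr-nonkahler}
If $\lambda_f$ is trivial and $f$ has a critical point, then $X$ is not K\"ahler.
\end{proposition}

\begin{proof}
Let $\epsilon$ trivialize $\lambda_f^{-1}\cong R^2f_*\cO_X$, and let $S$ be a smooth fiber. As $B$ is a curve, the Leray spectral sequence shows that $\epsilon$ lifts to $H^2(X,\cO_X)$. Hence $H^2(X,\cO_X)\to H^2(S,\cO_S)$ is non-zero. If $X$ were K\"ahler, complex conjugation would give a holomorphic $2$-form $\sigma$ on $X$ with $\sigma|_S\neq0$. The holomorphic function $\langle\sigma,\pi_\epsilon\rangle$ would then be non-zero on $S$ and zero at the critical points of $f$. This is impossible on a compact connected manifold.
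\end{proof}

\section{Pencils of quartics and twistor families}\label{sec-blocks}
We now compute $\lambda_f$ and $\Theta_f$ for the two kinds of families to be glued. For the rest of the paper, $S\subset\PP^3$ is the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$. Conjugating the coordinates identifies $S$ with its complex conjugate surface.

\subsection{Pencils of quartics}\label{subsec-pencil}
A general line through $[S]$ in the space of quartic surfaces is a Lefschetz pencil \cite[Ch.~2]{Voi}: its base curve $\Gamma$ is smooth, and each singular member has a single ordinary double point. Its total space is a hypersurface $Y\subset\PP^3\times\PP^1$ of bidegree $(4,1)$, isomorphic to the blow-up of $\PP^3$ along $\Gamma$. The projection $g:Y\to\PP^1$ is a Lefschetz family having $S$ as a fiber.

\begin{lemma}\label{le-pencil}
The family $g$ has $108$ critical points, $\lambda_g\cong\cO_{\PP^1}(1)$, and $H^1(\PP^1,\Theta_g)=0$.
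\end{lemma}

\begin{proof}
The curve $\Gamma$ has degree $16$ and $\omega_\Gamma=\cO_\Gamma(4)$, so $e(\Gamma)=-64$ and $e(Y)=4-64=-60$. On the other hand, $e(Y)=2\cdot24-N$ if $g$ has $N$ critical points. Thus $N=108$. By adjunction $\omega_g=\cO_Y(0,1)$, so $\lambda_g\cong\cO_{\PP^1}(1)$.

Let $E$ be the pull-back of $T_{\PP^3}$ to $Y$. The conormal sequence
\[
0\lrw\cO_Y(-4,-1)\lrw E^*\lrw\Omega_g\lrw0
\]
gives an exact sequence
\begin{equation}\label{eq-pencil}
g_*\cO_Y(4,1)\lrw\Theta_g\lrw R^1g_*E\lrw R^1g_*\cO_Y(4,1).
\end{equation}
Every quartic surface $Q$ satisfies $H^1(Q,\cO_Q(k))=0$ for all $k$, and $H^2(Q,\cO_Q(1))=0$. So the last term of \eqref{eq-pencil} vanishes, and the Euler sequence $0\to\cO_Y\to\cO_Y(1,0)^{\oplus4}\to E\to0$ gives
\[
R^1g_*E\cong R^2g_*\cO_Y\cong\lambda_g^{-1}\cong\cO_{\PP^1}(-1).
\]
Pushing forward the sequence $0\to\cO\to\cO(4,1)\to\cO_Y(4,1)\to0$ from $\PP^3\times\PP^1$ shows that $g_*\cO_Y(4,1)$ is a quotient of $\cO_{\PP^1}(1)^{\oplus35}$. Hence $\Theta_g$ is an extension of $\cO_{\PP^1}(-1)$ by a quotient of $\cO_{\PP^1}(1)^{\oplus35}$. Both sheaves have vanishing $H^1$, since $H^1$ is right exact on a curve.
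\end{proof}

\subsection{Twistor families}\label{subsec-twistor}
By Yau's theorem \cite{Yau}, $S$ carries a hyperk\"ahler metric. We recall the properties of the associated twistor family $h:Z\to\PP^1$; see \cite{HKLR} and \cite[Ch.~7]{Huy}. The map $h$ is a proper holomorphic submersion, and it is differentiably the projection $S\times\PP^1\to\PP^1$. Its fiber over $0$ is $S$. Its fiber over $\infty$ is the complex conjugate of $S$, which we have identified with $S$. Let $V\subset H^2(S,\CC)$ be the span of the three K\"ahler classes of the metric. The intersection form is non-degenerate on $V$, and the period map of $h$ is an isomorphism from $\PP^1$ onto the conic of isotropic lines in $V$.

\begin{lemma}\label{le-twistor}
One has $\lambda_h\cong\cO_{\PP^1}(-2)$ and $\Theta_h\cong\cO_{\PP^1}(2)^{\oplus20}$.
\end{lemma}

\begin{proof}
The subbundle $\lambda_h\subset V\otimes\cO_{\PP^1}$ is the restriction of the tautological line bundle of $\PP(V)$ to a conic, so it has degree $-2$.

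Contraction with relative $2$-forms gives $T_h\cong\Omega_h\otimes h^*\lambda_h^{-1}$. The Hodge filtration gives $R^1h_*\Omega_h\cong\lambda_h^\perp/\lambda_h$, the orthogonal being taken in $H^2(S,\CC)\otimes\cO_{\PP^1}$. Now
\[
\lambda_h^\perp/\lambda_h\;\cong\;\big((\lambda_h^\perp\cap(V\otimes\cO_{\PP^1}))/\lambda_h\big)\;\oplus\;\big(V^\perp\otimes\cO_{\PP^1}\big).
\]
The second summand is trivial of rank $19$. The first is a line bundle with a non-degenerate quadratic form, so it has degree $0$ and is also trivial. Thus $\Theta_h=R^1h_*T_h\cong(\lambda_h^{-1})^{\oplus20}$.
\end{proof}

\section{The counterexamples}\label{sec-examples}

\subsection{A Lefschetz family with trivial Hodge bundle}\label{subsec-chain}
Let $\cC$ be the blow-up of $\PP^1\times\Delta$ at the points $(0,0)$ and $(\infty,0)$. The map $\cC\to\Delta$ is proper and flat, its non-central fibers are projective lines, and its central fiber is a reduced chain
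\[
C_0=C_+\cup L\cup C_-.
\]
Here $L=\PP^1$ is the strict transform of $\PP^1\times\{0\}$, and the exceptional curves $C_+$ and $C_-$ meet $L$ at $0$ and $\infty$ respectively.

Place the twistor family $h:Z\to L$ over $L$. Over $C_\pm$, place a copy $g_\pm:Y_\pm\to C_\pm$ of the pencil of \S\ref{subsec-pencil}, in such a way that the fiber over the point $C_\pm\cap L$ is $S$. Let $X_0$ be obtained by gluing $Y_+$ and $Y_-$ to $Z$ along these copies of $S$. A function on $X_0$ is, by definition, a triple of functions on the three pieces which agree on the glued fibers. We obtain a proper map
\[
f_0:\;X_0=Y_+\cup Z\cup Y_-\lrw C_0.
\]

\begin{lemma}\label{le-chain}
The map $f_0$ is a Lefschetz family with $216$ critical points. The degrees of $\lambda_{f_0}$ on $C_+$, $L$, $C_-$ are $1$, $-2$, $1$, and $H^1(C_0,\Theta_{f_0})=0$.
\end{lemma}

\begin{proof}
The maps $g_\pm$ and $h$ are submersions along the glued fibers. Extending local coordinates on $S$ to the two adjacent pieces, we see that near each point of a glued fiber, $f_0$ is the projection
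\[
U\times\{vw=0\}\lrw\{vw=0\},\qquad U\subset\CC^2\ \text{open}.
\]
Hence $f_0$ is a Lefschetz family whose restrictions to $C_\pm$ and $L$ are $g_\pm$ and $h$. The number of critical points and the degrees are then given by Lemmas \ref{le-pencil} and \ref{le-twistor}.

Since $\Theta_{f_0}$ is a vector bundle that commutes with base change, there is an exact sequence
\[
0\lrw\Theta_h\otimes\cO_L(-2)\lrw\Theta_{f_0}\lrw\Theta_{g_+}\oplus\Theta_{g_-}\lrw0,
\]
in which the first term is the sheaf of sections over $L$ vanishing at the two nodes. By Lemma \ref{le-twistor} this term is $\cO_L^{\oplus20}$, so its $H^1$ vanishes. The $H^1$ of the last term vanishes by Lemma \ref{le-pencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
By Lemma \ref{le-chain}, Corollary \ref{co-smoothing} applies to $f_0$ and $\cC\to\Delta$. It gives a Lefschetz family $f:X\to\PP^1$ with $216$ critical points and $\deg\lambda_f=1-2+1=0$. A line bundle of degree zero on $\PP^1$ is trivial.
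\end{proof}

\subsection{Compact Poisson manifolds with isolated leaves}\label{subsec-compact}

\begin{proof}[Proof of Theorem \ref{th-A}]
Let $f:X\to\PP^1$ be as in Theorem \ref{th-C}, let $\epsilon$ be a trivialization of $\lambda_f^{-1}$, and set $\pi=\pi_\epsilon$. Part 1) follows from Proposition \ref{pr-Poisson} and Lemma \ref{le-pi1}.

For 2), let $M$ be the product of $s/2$ K3 surfaces, with a holomorphic symplectic form, and give $X\times M$ the product Poisson structure. Its rank at $(x,m)$ is $\rk\pi(x)+s$. Hence $R_s=D_s=D_0(\pi)\times M$, which is a disjoint union of $216$ copies of $M$.
\end{proof}

\begin{remark}\label{re-chern}
The number of zeros can be checked against the Chern numbers of $X$. The Leray spectral sequence gives $\chi(\cO_X)=\chi(\cO_{\PP^1})+\chi(\lambda_f^{-1})=2$, so $c_1c_2=48$, while $c_3=e(X)=48-216=-168$. Thus
\[
c_3(\wedge^2T_X)=c_1c_2-c_3=216.
\]
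Since the zeros are transverse, every small deformation of the pair $(X,\pi)$ again has exactly $216$ zeros.
\hfill$\diamond$
\end{remark}

\begin{remark}\label{re-covers}
Let $B\to\PP^1$ be a connected covering of degree $d$ that is unramified over the critical values of $f$. Then $X_B=X\times_{\PP^1}B\to B$ is a Lefschetz family with trivial Hodge bundle and $216d$ critical points, and the canonical bundle of $X_B$ is the pull-back of that of $B$. Taking $B=\PP^1$ gives simply connected Poisson threefolds with arbitrarily large finite zero sets. Taking for $B$ an elliptic curve gives a Poisson threefold with trivial canonical bundle and a finite non-empty zero set.
\hfill$\diamond$
\end{remark}

\subsection{Projective spaces}\label{subsec-projective}
Our last example uses the familiar fact that a Poisson structure of degree at most one on an affine space extends to projective space.

\begin{proof}[Proof of Theorem \ref{th-B}]
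Write $s=2k$, and let $p_1,q_1,\ldots,p_k,q_k,x,y,z$ be the coordinates on $\CC^{s+3}\subset\PP^{s+3}$. Consider
\[
\pi=\sum_{i=1}^k\partial_{p_i}\wedge\partial_{q_i}+x\,\partial_y\wedge\partial_z+y\,\partial_z\wedge\partial_x+z\,\partial_x\wedge\partial_y,
\]
the product of the standard symplectic structure on $\CC^s$ and the linear Poisson structure on $\mathfrak{so}(3,\CC)^*$. It has rank $s$ on $\CC^s\times\{0\}$ and rank $s+2$ on the rest of $\CC^{s+3}$.

Constant and linear vector fields extend to $\PP^{s+3}$, and the constant ones vanish along the hyperplane at infinity. Each term of $\pi$ is the wedge product of a constant vector field with a constant or linear one. Hence $\pi$ extends to a Poisson structure on $\PP^{s+3}$ which vanishes along that hyperplane. As $s>0$, it follows that $R_s(\pi)=\CC^s\times\{0\}$, which is a single symplectic leaf.
\end{proof}

\begin{remark}\label{re-optimal}
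Both forms of Conjecture \ref{conj-B} hold when $\dim X\leq s+2$. If $\dim X=s+1$, then $D_s(\pi)=X$. If $\dim X=s+2$, then $D_s(\pi)$ is the zero set of the section $\pi^{s/2+1}$ of the anticanonical bundle, so all its components have dimension at least $s+1$. In either case $R_s(\pi)$ is open in $D_s(\pi)$. The examples of Theorems \ref{th-A} and \ref{th-B} therefore have the smallest possible dimension.
\hfill$\diamond$
\end{remark}

\end{document}
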